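\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{propn}[lemma]{Proposition}
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{cory}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem*{rmk}{Remark}
\newtheorem*{eg}{Example}

\newcommand\la\lambda
\newcommand\bbf{\mathbb F}
\newcommand\bbz{\mathbb Z}
\newcommand\hh{\mathcal H}
\newcommand\sss{\mathfrak S}
\newcommand\ts{\mathfrak s}
\newcommand\ttt{\mathfrak t}
\newcommand\gs\geqslant
\newcommand\ls\leqslant
\newcommand\dom\trianglerighteq
\newcommand\up{\mathord{\uparrow}}
\DeclareMathOperator\End{End}
\DeclareMathOperator\Hom{Hom}
\DeclareMathOperator\lev{lev}
\DeclareMathOperator\pr{pr}

\begin{document}

\title{Direct summands of Specht modules for\\ Iwahori--Hecke algebras of type $A$ with $q=-1$}
\author{Claude}
\date{Autonomous unpublished manuscript}
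\maketitle

\begin{abstract}
Specht modules in type $A$ can be decomposable only when $q=-1$, a case which includes the symmetric groups in characteristic $2$. We study their direct summands for all partitions $\la$ with at most $l$ rows. In characteristic $2$ we prove that the number and multiplicities of the indecomposable summands are eventually periodic in all the differences $\la_i-\la_{i+1}$ simultaneously. So for each $l$, finitely many Specht modules determine which are decomposable. Over any field, we show that there are at most $e^{8l^2}$ summands, however large $\la$ is; in characteristic $0$ this is best possible up to the constant in the exponent. We also show that the Specht module is indecomposable whenever the repeated parts of $\la$ are large compared with $l$.
\end{abstract}

\section{Introduction}

Let $\bbf$ be a field and $q$ a non-zero element of $\bbf$. The Iwahori--Hecke algebra $\hh_{\bbf,q}(\sss_n)$ has a \emph{Specht module} $S^\la$ for each partition $\la$ of $n$. Two basic questions about these modules are which of them are irreducible and which are indecomposable, and for both the case $q=-1$ is exceptional. Fayers and Lyle \cite{FL} studied the first question in this case. This paper is about the second.

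If $q\neq-1$, then every Specht module is indecomposable. That this fails for the symmetric groups in characteristic $2$ has been known since James's book \cite{J}. The classification of decomposable Specht modules is still open, and for partitions with repeated parts the published results concern particular families of shapes. We prove results which apply to every shape, and which depend only on the number of rows. The main one is Theorem \ref{periodic}: in characteristic $2$, for each fixed number of rows, the classification is given by finitely many congruence conditions. It rests on a result about graded Specht modules, which says that an endomorphism of degree zero disturbs only a bounded number of columns.

The paper is arranged as follows. In Section \ref{mainsec} we fix notation, review earlier work and state our theorems. Section \ref{backsec} collects the results we quote. In Section \ref{gradsec} we show that an endomorphism which disturbs many columns has very negative degree. In Section \ref{homsec} we show that for certain partitions every non-scalar endomorphism disturbs many columns. In Section \ref{colsec} we examine the effect of adding columns, and in Section \ref{pfsec} we deduce the theorems.

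\section{The main results}\label{mainsec}

\subsection{Iwahori--Hecke algebras, partitions and Specht modules}

We write $\hh$ for $\hh_{\bbf,-1}(\sss_n)$. It is generated by elements $T_1,\dots,T_{n-1}$ satisfying the braid relations and $(T_i+1)^2=0$, and has the usual basis $\{T_w\mid w\in\sss_n\}$. If $\bbf$ has characteristic $2$, then $\hh=\bbf\sss_n$. Modules are right modules, and \cite{Ma} is our general reference.

For a composition $\nu$ of $n$ with Young subgroup $\sss_\nu$, put $x_\nu=\sum_{w\in\sss_\nu}T_w$ and $M^\nu=x_\nu\hh$. For a partition $\la$, we write $S^\la\subseteq M^\la$ for the Specht module of Dipper and James \cite{DJ}, and $\la'$ for the conjugate partition. The \emph{gaps} of $\la$ are the integers
\[g_h(\la)=\la_h-\la_{h+1}\qquad(h\gs1);\]
so $g_h(\la)$ is the number of columns of height $h$. A \emph{repeated part} of $\la$ is a positive integer occurring more than once in $\la$, and $\la$ is \emph{$2$-regular} if it has none.

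Suppose $M\cong N_1^{\oplus m_1}\oplus\dots\oplus N_a^{\oplus m_a}$, with $N_1,\dots,N_a$ indecomposable and pairwise non-isomorphic. We call the multiset $\{m_1,\dots,m_a\}$ the \emph{decomposition type} of $M$, and $m_1+\dots+m_a$ the \emph{number of summands} of $M$.

\subsection{The main results}

If $\la$ is $2$-regular, then $S^\la$ is indecomposable \cite{J,DJ}. Murphy \cite{Mu} classified the decomposable Specht modules for hook partitions $(a,1^b)$ in characteristic $2$. For $a>b$ with $a+b$ odd, the module is indecomposable exactly when $a-b-1$ is divisible by the least power of $2$ exceeding $b$. Speyer \cite{S} treated hooks in the other characteristics. Dodge and Fayers \cite{DF} found decomposable Specht modules of shape $(a,3,1^b)$. Donkin and Geranios \cite{DG} and Geranios and Higgins \cite{GH} studied the shapes $(a,m-1,\dots,2,1^b)$. Bessenrodt, Bowman and Sutton \cite{BBS} decomposed the Specht modules for all $2$-quotient separated partitions in characteristic $0$, and found some further examples there.

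Murphy's criterion is periodic in the length of the first row. Periodicity in the first row alone, with the other rows fixed, is now known to be a general feature of modular representations of symmetric groups \cite{Ha,N}. Our first theorem shows that decomposability is periodic in all the rows at once.

\begin{thm}\label{periodic}
Suppose $\bbf$ has characteristic $2$. Let $l\gs1$, and let $P\gs8l^3$ be a power of $2$. There is an integer $K$ with the following property. Suppose $\la$ and $\mu$ are partitions with at most $l$ rows, and that for each $h$ either
\begin{itemize}
\item $g_h(\la)=g_h(\mu)$, or
\item $g_h(\la),g_h(\mu)\gs K$ and $g_h(\la)\equiv g_h(\mu)\pmod P$.
\end{itemize}
Then $S^\la$ and $S^\mu$ have the same decomposition type. In particular, $S^\la$ is decomposable if and only if $S^\mu$ is.
\end{thm}

The relation between $\la$ and $\mu$ here is an equivalence relation with finitely many classes. So the decomposition types of all Specht modules with at most $l$ rows are determined by finitely many of them.

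\begin{rmk}
The submodule structure of $S^\la$ has no such periodicity. For instance, by \cite[Theorem 24.4]{J} the module $S^{(k,k,k)}$ has a trivial submodule in characteristic $2$ if and only if $k+1$ is a power of $2$. For these $k$ it also has a trivial quotient, and hence (if $k>1$) a non-scalar endomorphism. Much of our work consists of showing that endomorphisms of this kind cannot affect the decomposition type.
\end{rmk}

Our other two theorems hold over every field.

\begin{thm}\label{bounded}
Suppose $\la$ has at most $l$ rows. Then the number of summands of $S^\la$ is at most $e^{8l^2}$. On the other hand, if $\bbf$ has characteristic $0$ and $l=4s-2$, then some Specht module with $l$ rows has at least $2^{s(s-1)/2}$ summands.
\end{thm}

\begin{thm}\label{gap}
Suppose $\la$ has at most $l$ rows. Suppose that for some $r$ we have $g_r(\la)\gs4l^3$, and the non-zero parts among $\la_{r+1},\la_{r+2},\dots$ are distinct. Then $S^\la$ is indecomposable.
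\end{thm}

This gives an extension of the classical theorem on $2$-regular partitions.

\begin{cory}
Suppose $\la$ has at most $l$ rows, and every repeated part of $\la$ is at least $4l^4$. Then $S^\la$ is indecomposable.
\end{cory}

\begin{proof}
We may assume that $\la$ has a repeated part. Take $a$ maximal with $\la_{a-1}=\la_a>0$. The gaps $g_a(\la),\dots,g_l(\la)$ have sum $\la_a$, so one of them is at least $4l^3$, and Theorem \ref{gap} applies.
\end{proof}

Since $S^{\la'}$ is dual to $S^\la$, all these results have versions with rows and columns interchanged.

\subsection{What remains open}

We do not obtain an explicit list of the decomposable Specht modules. In particular, we do not answer the question of Dodge and Fayers \cite[\S8.2]{DF} whether in characteristic $2$ they are all labelled by $2$-quotient separated partitions. Our proof of Theorem \ref{periodic} gives no value for $K$, and uses the assumption that $\hh$ is a group algebra. The bound in Theorem \ref{gap} is not needed for every shape: Proposition \ref{rect} shows that all rectangular Specht modules are indecomposable.

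\section{Useful background results}\label{backsec}

\subsection{Dual Specht modules and their gradings}

We mostly work with the dual $C^\la$ of $S^\la$, which is the module called a Specht module in \cite{Ma}. It has the same decomposition type as $S^\la$. It has the \emph{Murphy basis} $\{m_\ttt\}$, indexed by the standard $\la$-tableaux, and is generated by $m=m_{\ttt^\la}$, where $\ttt^\la$ has $1,\dots,n$ in order along successive rows. We write $\dom$ for the dominance order on partitions and on tableaux; $\ttt^\la$ is the most dominant standard tableau. Let $s_k$ be the transposition $(k,k+1)$.

\begin{propn}[{\cite[Chapter 3]{Ma}}]\label{murphy}
Suppose $\ttt$ is a standard $\la$-tableau and $1\ls k<n$.
\begin{enumerate}
\item If $k$ and $k+1$ lie in the same row of $\ttt$, then $m_\ttt T_k=-m_\ttt$.
\item If they lie in the same column, then $m_\ttt T_k+m_\ttt$ is a linear combination of elements $m_\ts$ with $\ts\rhd\ttt$.
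\item Otherwise $\ttt s_k$ is standard, and $m_\ttt T_k$ lies in the span of $m_\ttt$ and $m_{\ttt s_k}$. If $k+1$ lies to the left of $k$, then $\ttt\rhd\ttt s_k$ and $m_\ttt T_k=m_{\ttt s_k}$.
\end{enumerate}
\end{propn}

It is convenient to write residues multiplicatively: the \emph{sign} of the node $(i,j)$ is $(-1)^{j-i}$. The \emph{sign sequence} of a standard tableau lists the signs of the nodes containing $1,\dots,n$. If $\mathfrak a$ is a removable node of a partition $\beta$, let $d_{\mathfrak a}(\beta)$ be the number of addable nodes minus the number of removable nodes of $\beta$ which lie below $\mathfrak a$ and have the same sign as $\mathfrak a$. The \emph{degree} $\deg\ttt$ is the sum over $k$ of $d_{\mathfrak a}(\beta)$, where $\mathfrak a$ is the node containing $k$ and $\beta$ is the shape occupied by $1,\dots,k$.

Brundan and Kleshchev \cite{BK} showed that $\hh$ is $\bbz$-graded, and contains orthogonal idempotents $e(\mathbf i)$ of degree $0$ indexed by sequences of signs.

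\begin{thm}[{\cite[Section 4]{BKW}}]\label{bkw}
$C^\la$ is a graded $\hh$-module, with a basis $\{v_\ttt\}$ having the following properties.
\begin{enumerate}
\item $v_\ttt$ is homogeneous of degree $\deg\ttt$, and $v_\ttt e(\mathbf i)=v_\ttt$ for $\mathbf i$ the sign sequence of $\ttt$.
\item $v_\ttt$ is a non-zero multiple of $m_\ttt$ plus a linear combination of elements $m_\ts$ with $\ts\rhd\ttt$.
\end{enumerate}
\end{thm}

So $\End(C^\la)$ is a graded algebra. We shall use two general facts about finite-dimensional graded modules \cite{GG}. An indecomposable graded module remains indecomposable when the grading is forgotten. Two such modules become isomorphic only if they differ by a shift of grading.

\subsection{Homomorphisms between permutation modules}\label{homback}

For compositions $\alpha$ and $\nu$ of the same size, $\Hom(M^\alpha,M^\nu)$ has the basis $\{\Theta_A\}$ of \cite{DJ}. We index it by the matrices $A$ of non-negative integers with row sums $\alpha$ and column sums $\nu$; the corresponding tableau has $A_{ij}$ entries $j$ in row $i$. The element $\Theta_A(x_\alpha)$ is the sum of the $T_w$ over the double coset labelled by $A$.

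For $d,t\gs1$, let $\psi^{d,t}$ be the usual homomorphism from $M^\nu$ to $M^{(\dots,\nu_d+t,\nu_{d+1}-t,\dots)}$, labelled as in \cite{FL}. We take $\psi^{d,t}=0$ if $t>\nu_{d+1}$, and let $\psi^{d,0}$ be the identity. The kernel intersection theorem \cite[Theorem 7.5]{DJ} says that if $\nu$ is a partition, then $S^\nu$ is the intersection of the kernels of the $\psi^{d,t}$ with $t\gs1$. The following formula is \cite[Proposition 2.14]{L}; it is a form of the multiplication rule for the $q$-Schur algebra \cite{BLM}.

\begin{propn}\label{lyle}
We have
\[\psi^{d,t}\circ\Theta_A=\sum(-1)^{\sum_{i<k}t_iA_{kd}}\prod_i\begin{bmatrix}A_{id}+t_i\\A_{id}\end{bmatrix}\Theta_{A'}.\]
The sum is over sequences $(t_i)$ with sum $t$ and $0\ls t_i\ls A_{i,d+1}$, and $A'$ is obtained from $A$ by moving $t_i$ from position $(i,d+1)$ to position $(i,d)$ for each $i$.
\end{propn}

Since $q=-1$, the quantum binomial coefficient $\left[\begin{smallmatrix}a\\b\end{smallmatrix}\right]$ is zero if $a$ is even and $b$ is odd, and equals $\binom{\lfloor a/2\rfloor}{\lfloor b/2\rfloor}$ otherwise.

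Up to non-zero scalars, the maps $\psi^{d,t}$ give the action of the divided powers $E_d^{(t)}$ of the quantum general linear group on tensor space $\bigoplus_\nu M^\nu$. In a finite-dimensional module for the quantum or the ordinary general linear group, a non-zero vector of weight $\nu$ which is killed by $E_d^{(t)}$ for all $t\gs1$ has $\nu_d\gs\nu_{d+1}$. So we have the following.

\begin{lemma}\label{dominant}
Suppose $\theta:M^\alpha\to M^\nu$ is non-zero, and $\psi^{d,t}\circ\theta=0$ for all $t\gs1$. Then $\nu_d\gs\nu_{d+1}$.
\end{lemma}

\subsection{Endomorphisms as sums of matrices}\label{matback}

For arbitrary $q$, put $y_\nu=\sum_{w\in\sss_\nu}(-q)^{-\ell(w)}T_w$. There is an embedding $\iota$ of $C^\la$ in the right ideal generated by $y_{\la'}$, defined over $\bbz[q,q^{-1}]$, with $\iota(m)=y_{\la'}T_wx_\la$ \cite{Mu2}. Here $w$ is the shortest element of the double coset labelled by the $0$--$1$ matrix $A^\la$ whose $1$s form the Young diagram of $\la$. When $q=-1$ we have $y_\nu=x_\nu$, so $\iota$ is an isomorphism from $C^\la$ to $S^{\la'}\subseteq M^{\la'}$.

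Let $\pi:M^\la\to C^\la$ be the surjection $x_\la\mapsto m$. Given $\phi\in\End(C^\la)$, we write
\[\theta_\phi=\iota\circ\phi\circ\pi=\sum_Ac_A\Theta_A,\]
summing over matrices with row sums $\la$ and column sums $\la'$. We say that $A$ \emph{occurs in} $\phi$ if $c_A\neq0$. This way of describing endomorphisms is used in characteristic $2$ in \cite{GH}. Note that
\begin{equation}\label{killed}
\psi^{d,t}\circ\theta_\phi=0\qquad\text{for all }d,t\gs1.
\end{equation}
The identity endomorphism gives $\Theta_{A^\la}$, and $A^\la$ is the only $0$--$1$ matrix with these row and column sums. We say that column $j$ of $A$ is \emph{disturbed} if it differs from column $j$ of $A^\la$.

\subsection{$\mathrm{FI}^k$-modules}

Let $\mathrm{FI}^k$ be the category of finite sets whose elements are coloured with $k$ colours, with colour-preserving injections as morphisms. An \emph{$\mathrm{FI}^k$-module} is a functor from this category to $\bbf$-vector spaces. Its \emph{$N$th shift} is obtained by adjoining $N$ fixed points of each colour to every set. An $\mathrm{FI}^k$-module is \emph{induced} if it has the form $J\mapsto\bigoplus_{T\subseteq J}Y(T)$, for a functor $Y$ on coloured sets and bijections. For $k=1$, the second part of the next theorem is due to Nagpal \cite{N}.

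\begin{thm}[\cite{LY}]\label{fi}
Suppose $W$ is a finitely generated $\mathrm{FI}^k$-module. Then every submodule of $W$ is finitely generated. For all sufficiently large $N$, the $N$th shift of $W$ has a finite filtration by induced modules.
\end{thm}

Let $\mathrm{OI}^k$ be the category in which each colour class is totally ordered, and the injections preserve these orders.

\begin{cory}\label{retract}
Suppose $V$ is a submodule of a finitely generated $\mathrm{FI}^k$-module $W$. For all sufficiently large $N$, the $N$th shift of $V$ is a direct summand of the $N$th shift of $W$ as a functor on $\mathrm{OI}^k$.
\end{cory}

\begin{proof}
A subset of an ordered set is the image of a unique order-preserving injection from a standard ordered set. So on $\mathrm{OI}^k$ an induced module is a direct sum of representable functors, and is projective. By Theorem \ref{fi}, the $N$th shift of $W/V$ is therefore projective on $\mathrm{OI}^k$.
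\end{proof}

\section{Homogeneous endomorphisms}\label{gradsec}

In this section $\la$ has at most $l$ rows, and we put $L=l(l+1)$. The grading was first applied to decomposability by Speyer \cite{S}. Hemmer \cite{He} recently ruled out trivial summands for non-hook partitions, by computing the degree of an endomorphism which factors through the trivial module. Here we estimate the degree of an arbitrary endomorphism.

\subsection{Leading tableaux}

Let $I_i$ be the set of entries in row $i$ of $\ttt^\la$. Say that a standard $\la$-tableau $\ttt$ is \emph{admissible} if
\begin{itemize}
\item $\ttt$ has the same sign sequence as $\ttt^\la$, and
\item whenever $k$ and $k+1$ lie in the same set $I_i$, the column of $\ttt$ containing $k+1$ is weakly to the right of the column containing $k$.
\end{itemize}
Let $A(\ttt)$ be the matrix whose $(i,j)$-entry is the number of elements of $I_i$ in column $j$ of $\ttt$. The \emph{level} of a matrix $A$ is
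\[\lev A=\sum_{i,j}\lfloor A_{ij}/2\rfloor,\]
and we put $\lev\ttt=\lev A(\ttt)$.

Given $\phi\in\End(C^\la)$, write $\phi(m)=\sum a_\ttt m_\ttt$. A \emph{leading tableau} of $\phi$ is a tableau which is minimal in the dominance order among those with $a_\ttt\neq0$.

\begin{lemma}\label{leading}
Suppose $\phi$ is homogeneous of degree $d$, and $\ttt$ is a leading tableau of $\phi$. Then $\ttt$ is admissible, and $\deg\ttt=\deg\ttt^\la+d$.
\end{lemma}

\begin{proof}
By Theorem \ref{bkw}(2), $v_\ttt$ has non-zero coefficient when $\phi(m)$ is expanded in the basis $\{v_\ts\}$. So Theorem \ref{bkw}(1) gives the sign sequence and the degree of $\ttt$.

Suppose $k,k+1\in I_i$, with $k+1$ strictly to the left of $k$ in $\ttt$. We have $\phi(m)T_k=-\phi(m)$. The coefficient of $m_{\ttt s_k}$ on the right is zero, because $\ttt\rhd\ttt s_k$. By Proposition \ref{murphy} and the minimality of $\ttt$, the coefficient on the left is $a_\ttt$. This is a contradiction.
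\end{proof}

Now suppose $\ttt$ is admissible. Let $\beta^i$ be the shape occupied by $I_1\cup\dots\cup I_i$. For $1\ls j\ls\la_1$, let $y_{ij}$ be the sign of the highest node in column $j$ which is not in $\beta^i$. Let $s_{ij}$ be the sum of the signs of the nodes of $\beta^i\setminus\beta^{i-1}$ in column $j$. Then $s_{ij}$ is $0$ or $\pm1$ according as $A(\ttt)_{ij}$ is even or odd, and $y_{ij}=y_{i-1,j}-2s_{ij}$. The elements of $I_i$ occupy nodes of alternating signs, from left to right. So for fixed $i$, the non-zero values $s_{ij}$ alternate.

\begin{lemma}\label{degree}
Suppose $\ttt$ is admissible. Then
\begin{equation}\label{degform}
\deg\ttt=\sum_{i=1}^l\ \sum_{j'<j}y_{ij'}s_{ij},
\end{equation}
and
\[\deg\ttt-\deg\ttt^\la\ls L-\lev\ttt.\]
\end{lemma}

\begin{proof}
Let $\mathfrak a$ be a removable node of a partition $\beta$, lying in column $j$ and having sign $s$. For $j'<j$, let $y_{j'}$ be the sign of the node just below column $j'$ of $\beta$. If $y_{j'}=s$, then this node has sign $s$, and it is addable unless column $j'-1$ has the same height as column $j'$. If $y_{j'}=-s$, then the last node of column $j'$ has sign $s$, and it is removable unless column $j'+1$ has the same height. The exceptions occur in adjacent pairs, one of each kind, among the first $j-1$ columns. (If column $j-1$ has the same height as column $j$, then $y_{j-1}=s$.) Hence
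\[d_{\mathfrak a}(\beta)=s\sum_{j'<j}y_{j'}.\]
When an element of $I_i$ is placed in column $j$ of $\ttt$, the earlier columns already agree with $\beta^i$. This proves \eqref{degform}. In particular, $\deg\ttt^\la=\sum_i\lfloor\la_i/2\rfloor$.

Fix $i$, and call $j$ a \emph{step} if $y_{ij}=y_{i,j+1}$. Columns $j$ and $j+1$ of $\beta^i$ then have different heights, so there are at most $l$ steps. The sequence $(y_{ij})_j$ alternates except at steps. So the absolute value of its sum over an interval is at most $1$ plus the number of steps in that interval.

Let $f$ be the number of odd entries in row $i$ of $A(\ttt)$. Group the columns with $s_{ij}\neq0$ into consecutive pairs, leaving the first one unpaired if $f$ is odd. Since the $s_{ij}$ alternate, a pair $j_1<j_2$ contributes $\pm\sum_{j_1\ls j<j_2}y_{ij}$ to \eqref{degform}. An unpaired column $j_0$ contributes $\pm\sum_{j<j_0}y_{ij}$. These $\lceil f/2\rceil$ intervals are disjoint, so the $i$th term of \eqref{degform} is at most
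\[\lceil f/2\rceil+l\ \ls\ \lfloor\la_i/2\rfloor-\sum_j\lfloor A(\ttt)_{ij}/2\rfloor+1+l.\]
Summing over $i$ gives the inequality.
\end{proof}

\begin{eg}
Let $\la=(3,1^2)$, and let $\ttt$ have $1,2,3$ in its first column. Then $\ttt$ is admissible, and $A(\ttt)$ is the diagonal matrix with entries $3,1,1$, so $\lev\ttt=1$. Both $\ttt$ and $\ttt^\la$ have degree $1$. This leaves room for a non-scalar endomorphism of degree $0$, and indeed $S^\la$ is decomposable in characteristic $0$.
\end{eg}

Let $X_i(\ttt)$ be the number of elements of $I_1\cup\dots\cup I_i$ lying below row $i$ of $\ttt$. Column $j$ of $\beta^i$ has height at most $i+2\sum_k\lfloor A(\ttt)_{kj}/2\rfloor$, so $X_i(\ttt)\ls2\lev\ttt$. Combining this with the last two lemmas gives the following.

\begin{cory}\label{xbound}
Suppose $\phi\in\End(C^\la)$ is non-zero and homogeneous of degree $d$. Then $d\ls L$, and every leading tableau $\ttt$ of $\phi$ satisfies $X_i(\ttt)\ls2(L-d)$ for all $i$.
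\end{cory}

\subsection{Two bounds independent of $n$}

\begin{propn}\label{count}
The degree $0$ part of $\End(C^\la)$ has dimension at most $e^{8l^2}$.
\end{propn}

\begin{proof}
An endomorphism $\phi$ is determined by $\phi(m)$. Refining dominance to a total order and using Gaussian elimination, we see that the dimension is at most the number of tableaux which arise as leading tableaux in degree $0$.

Let $\ttt$ be such a tableau, and let $N_{ik}$ be the number of elements of $I_i$ in row $k$ of $\ttt$. The $l\times l$ matrix $N$ determines the shapes $\beta^i$, and so determines $\ttt$, since $\ttt$ is admissible. Its row sums and its column sums are both given by $\la$. So it is determined by its off-diagonal entries, and
\[X_h(\ttt)=\sum_{i\ls h<k}N_{ik}=\sum_{k\ls h<i}N_{ik}.\]
By Corollary \ref{xbound},
\[\sum_{i,k}|i-k|N_{ik}=2\sum_{h=1}^{l-1}X_h(\ttt)\ls4(l-1)L<4l^3.\]
Each positive value of $|i-k|$ occurs fewer than $2l$ times. So for any $\tau>0$ the number of possibilities for $N$ is at most
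\[e^{4l^3\tau}\prod_{a\gs1}(1-e^{-a\tau})^{-2l}\ls\exp\Big(4l^3\tau+\frac{\pi^2l}{3\tau}\Big);\]
here we use $-\sum_a\log(1-e^{-a\tau})=\sum_{k\gs1}\frac1{k(e^{k\tau}-1)}\ls\frac{\pi^2}{6\tau}$. Now take $\tau=1/l$.
\end{proof}

The next result is the key to Theorems \ref{periodic} and \ref{gap}. It applies to every matrix occurring in $\phi$, and not just to those coming from leading tableaux.

\begin{propn}\label{local}
Suppose $\phi\in\End(C^\la)$ is homogeneous of degree $d$, and $A$ occurs in $\phi$. Then $A$ has at most $4(l-1)(L-d)$ disturbed columns.
\end{propn}

\begin{proof}
Fix $i$ with $1\ls i<l$. Put $k=\la_1+\dots+\la_i$ and $\alpha_j=A_{1j}+\dots+A_{ij}$, and let $\alpha^+$ be the partition obtained by sorting $\alpha$.

The right ideal generated by $y_{\la'}$ has its usual basis, indexed by the row-standard $\la'$-tableaux. Since $A$ occurs in $\phi$, there is a standard tableau $\ts$ with $a_\ts\neq0$ such that $\iota(m_\ts)$ involves a basis element whose tableau has $\alpha_j$ of the numbers $1,\dots,k$ in row $j$, for each $j$. Let $\beta$ be the shape occupied by $1,\dots,k$ in $\ts$. We claim that $\beta'\dom\alpha^+$.

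The relevant coefficient of $\iota(m_\ts)$ is a specialisation of an element of $\bbz[q,q^{-1}]$, so we may prove the claim over $\mathbb Q(q)$. Restrict to the subalgebra $\hh_k$ generated by $T_1,\dots,T_{k-1}$, which is now semisimple. The element $m_\ts$ is a combination of seminormal basis vectors labelled by tableaux dominating $\ts$ \cite[Chapter 3]{Ma}. So it lies in a sum of irreducible modules $C^\gamma$ with $\gamma\dom\beta$. On the other hand, the basis elements with the given distribution $\alpha$ span a direct summand which is a sum of copies of $y_\alpha\hh_k$. This has a constituent $C^\gamma$ only if $\gamma'\dom\alpha^+$. The claim follows.

Choose a leading tableau $\ttt$ of $\phi$ with $\ts\dom\ttt$. By the claim and Corollary \ref{xbound},
\[\sum_j\max(\alpha_j-i,0)\ls\sum_j\max(\beta'_j-i,0)=X_i(\ts)\ls X_i(\ttt)\ls2(L-d).\]
The first $i$ entries in column $j$ of $A^\la$ have sum $\bar\alpha_j=\min(i,\la'_j)$. Since $\alpha_j\ls\la'_j$, the left-hand side above equals $\sum_j\max(\alpha_j-\bar\alpha_j,0)$. The sequences $\alpha$ and $\bar\alpha$ have the same sum, so they differ in at most $4(L-d)$ places. A disturbed column gives such a difference for at least one $i<l$, and the result follows.
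\end{proof}

\subsection{Rectangular partitions}

For rectangles we can do without estimates.

\begin{propn}\label{rect}
If $\la=(k^l)$, then $S^\la$ is indecomposable.
\end{propn}

\begin{proof}
Suppose $\ttt$ is admissible, and define $z_{i0}=(-1)^{i-1}$ and $z_{ij}=z_{i,j-1}-2s_{ij}$. Then $z_{ij}=\pm1$ and $z_{ik}=(-1)^{i+k-1}$, and \eqref{degform} becomes
\[2\deg\ttt=\sum_{i,j}y_{ij}z_{ij}-\sum_iz_{ik}\sum_jy_{ij}.\]
The second term depends only on the sign sequence of $\ttt$. For $\ttt^\la$ we have $y_{ij}=z_{ij}$ for all $i,j\gs1$. So $\deg\ttt\ls\deg\ttt^\la$, with equality only if $y_{ij}=z_{ij}$ for all $i,j\gs1$, or equivalently $z_{i,j-1}=y_{i-1,j}$.

In that case the sequence $z_{10},\dots,z_{1k}$ alternates, so every entry in the first row of $A(\ttt)$ is odd, and hence equals $1$. The same argument then applies to each row in turn, and $\ttt=\ttt^\la$. By Lemma \ref{leading}, $\End(C^\la)$ is spanned by the identity and elements of negative degree, so it is a local algebra.
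\end{proof}

\section{Homomorphisms and long gaps}\label{homsec}

In this section we use the kernel intersection theorem to obtain a lower bound to set against Proposition \ref{local}. The grading plays no part.

\subsection{The terms of highest level}

Every matrix $A$ of non-negative integers can be written uniquely as $B+2C$ with $B$ a $0$--$1$ matrix, and then $\lev A$ is the sum of the entries of $C$. We identify $\Theta_A$ with the formal tensor $\Theta_B\otimes\xi^{(C)}$, where $\xi^{(C)}=\prod\xi_{ij}^{(C_{ij})}$ is a monomial in the divided power algebra on variables $\xi_{ij}$. This reflects the familiar filtration of divided powers by exterior powers and Frobenius twists.

The ordinary general linear group acts on the divided power algebra through the second index. The weight of $\xi^{(C)}$ is the sequence $\rho(C)$ of column sums of $C$, and
\[E_d^{(s)}\xi^{(C)}=\sum_{s_1+s_2+\dots=s}\ \prod_i\binom{C_{id}+s_i}{s_i}\xi^{(C')},\]
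where $C'$ is obtained by moving $s_i$ from position $(i,d+1)$ to position $(i,d)$ for each $i$.

\begin{lemma}\label{symbol}
If $B$ is a $0$--$1$ matrix, then $\psi^{d,t}\circ\Theta_B$ involves only $0$--$1$ matrices. Furthermore,
\[\psi^{d,t}\circ\Theta_{B+2C}=\sum_{0\ls s\ls t/2}(\psi^{d,t-2s}\circ\Theta_B)\otimes E_d^{(s)}\xi^{(C)}+(\text{terms of level less than }\lev(B+2C)).\]
\end{lemma}

\begin{proof}
Apply Proposition \ref{lyle} with $A=B+2C$, and write $t_i=\epsilon_i+2s_i$ with $\epsilon_i\in\{0,1\}$. Suppose $\epsilon_i=1$. If $A_{id}$ is odd, then the $i$th binomial coefficient vanishes. If $A_{id}$ and $A_{i,d+1}$ are both even, then the level of row $i$ drops. In all other cases the level of row $i$ is unchanged.

So the level never increases, and the terms in which it is preserved are those where $(B_{id},B_{i,d+1})=(0,1)$ whenever $\epsilon_i=1$. In such a term, $B$ is altered by moving the $\epsilon_i$ and $C$ is altered by moving the $s_i$. The coefficient is $(-1)^{\sum_{i<k}\epsilon_iB_{kd}}\prod_i\binom{C_{id}+s_i}{s_i}$, as required.
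\end{proof}

\subsection{A lower bound for the number of disturbed columns}

\begin{propn}\label{many}
Suppose the non-zero parts among $\la_{r+1},\la_{r+2},\dots$ are distinct, and $\phi\in\End(C^\la)$ is not a scalar. Then some matrix occurring in $\phi$ has at least $g_r(\la)$ disturbed columns.
\end{propn}

\begin{proof}
Put $c=\la_{r+1}$ and $g=g_r(\la)$; we may assume $g\gs1$. Columns $c+1,\dots,c+g$ of $\la$ have height $r$, and the hypothesis gives
\begin{equation}\label{steps}
\la'_d-\la'_{d+1}\ls1\qquad\text{for }1\ls d<c+g.
\end{equation}
Let $\sigma=\sum_C\sigma_C\otimes\xi^{(C)}$ be the sum of the terms of highest level in $\theta_\phi$. This level is positive, since $\phi$ is not a scalar. Each $\sigma_C$ is a linear combination of maps $\Theta_B$ with $B$ a $0$--$1$ matrix, and is a homomorphism into $M^{\la'-2\rho(C)}$. By \eqref{killed} and Lemma \ref{symbol},
\begin{equation}\label{top}
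\sum_{0\ls s\ls t/2}\big(\psi^{d,t-2s}\otimes E_d^{(s)}\big)\sigma=0\qquad\text{for all }d,t\gs1.
\end{equation}
It suffices to find $C$ with $\sigma_C\neq0$ and $\rho(C)_j>0$ for $c<j\ls c+g$.

First choose $C$ with $\sigma_C\neq0$ and $\rho=\rho(C)$ lexicographically minimal. For $s>0$ the operator $E_d^{(s)}$ increases weights lexicographically. So taking the coefficient of $\xi^{(C)}$ in \eqref{top} gives $\psi^{d,t}\circ\sigma_C=0$ for all $d,t\gs1$. By Lemma \ref{dominant}, the sequence $\la'-2\rho$ is weakly decreasing. Now \eqref{steps} gives $\rho_1\ls\dots\ls\rho_{c+g}$. If $\rho_{c+1}>0$, we are done. So assume $\rho_1=\dots=\rho_{c+1}=0$.

Let $\sigma'$ be the sum of the terms of $\sigma$ in which the first $c$ columns of $C$ are zero. We have just seen that $\sigma'\neq0$, and $\sigma'$ satisfies \eqref{top} for all $d>c$. If $B+2C$ occurs in $\sigma'$, then its first $c$ columns have entries $0$ and $1$ only, with total $\la'_1+\dots+\la'_c=\sum_i\min(\la_i,c)$. Row $i$ can contribute at most $\min(\la_i,c)$ to this total, so it contributes exactly this amount. Hence
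\begin{equation}\label{corner}
B_{ij}=C_{ij}=0\qquad\text{whenever }i>r\text{ and }j>c.
\end{equation}

Now let $\rho$ instead be the lexicographically maximal weight $\rho(C)$ occurring in $\sigma'$, and let $\sigma''$ be the sum of the terms of $\sigma'$ with this weight. Take $d>c$ and $t=2s$ in \eqref{top}, and consider the terms whose weight is obtained from $\rho$ by moving $s$ from position $d+1$ to position $d$. By maximality we obtain $(1\otimes E_d^{(s)})\sigma''=0$, for every $s\gs1$. So $\rho_{c+1}\gs\rho_{c+2}\gs\cdots$. Since the level is positive, $\rho_{c+1}>0$.

Suppose for a contradiction that $\rho_d>0=\rho_{d+1}$ with $c<d<c+g$, and take $C$ occurring in $\sigma''$. The case $t=1$ of \eqref{top} gives $\psi^{d,1}\circ\sigma_C=0$. Let $B$ occur in $\sigma_C$. By \eqref{corner}, column $d+1$ of $B$ consists of $1$s in rows $1,\dots,r$, while column $d$ has only $r-2\rho_d$ non-zero entries. So $\psi^{d,1}\circ\Theta_B$ is a non-empty sum of distinct terms $\pm\Theta_{B'}$. Each $B'$ determines $B$, because the row which was altered is the only row $i\ls r$ with $B'_{i,d+1}=0$. Hence $\psi^{d,1}\circ\sigma_C\neq0$, a contradiction. So $\rho_{c+1},\dots,\rho_{c+g}$ are all positive.
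\end{proof}

\section{Adding columns in characteristic $2$}\label{colsec}

In this section $\bbf$ has characteristic $2$. We fix $l$, put $b=8(l-1)l(l+1)$, and let $P>b$ be a power of $2$. If $a\ls b$, then the parity of $\binom xa$ depends only on $x$ modulo $P$.

\subsection{Column sets and patterns}

A \emph{column set} is a finite set $J$ in which each element $j$ has a \emph{height} $h(j)\in\{1,\dots,l\}$. We write $g_h(J)$ for the number of elements of height $h$, and $\la(J)$ for the partition with these gaps. Let $U$ be a vector space with basis $u_1,\dots,u_l$, and put
\[M(J)=\bigotimes_{j\in J}U^{\otimes h(j)},\qquad\omega_h=\sum_{w\in\sss_h}u_{w(1)}\otimes\dots\otimes u_{w(h)},\qquad z_J=\bigotimes_{j\in J}\omega_{h(j)}.\]
Let $\sss(J)$ be the symmetric group permuting all the factors $U$. The $\la(J)$-weight space of $M(J)$ is the permutation module $M^{\la(J)}$, and $z_J$ is a polytabloid. So the submodule $S(J)$ generated by $z_J$ is the Specht module $S^{\la(J)}$. We use two classical descriptions of it \cite[Sections 7, 8 and 17]{J}.
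\begin{enumerate}
\item[(S1)] The annihilator of $z_J$ is generated by the column and Garnir relations. Each of these lies in $\bbf\sss(Q)$ for some $Q\subseteq J$ with $|Q|\ls2$.
\item[(S2)] A vector of weight $\la(J)$ lies in $S(J)$ if and only if it is killed by all the divided powers $E_d^{(t)}$ for $\mathrm{GL}(U)$, with $t\gs1$.
\end{enumerate}

For $T\subseteq J$ and $x\in M(T)$, write $x\up J=x\otimes z_{J\setminus T}$. The map $x\mapsto x\up J$ sends $S(T)$ into $S(J)$. It commutes with each $E_d^{(t)}$, since these operators kill every $\omega_h$.

Let $U_h^\circ$ be the span of all the basis tensors in $U^{\otimes h}$ except $u_1\otimes\dots\otimes u_h$. Then $U^{\otimes h}=\bbf\omega_h\oplus U_h^\circ$. So every $x\in M(J)$ has a unique expansion
\[x=\sum_{T\subseteq J}x_T\up J,\qquad x_T\in M^\circ(T):=\bigotimes_{j\in T}U^\circ_{h(j)}.\]
Let $W_a(J)$ be the space of all $x$ with $x_T=0$ whenever $|T|>a$. For $I\subseteq J$, define $\pr_I:M(J)\to M(I)$ by $x\mapsto\sum_{T\subseteq I}x_T\up I$. This map simply applies a linear functional to each factor outside $I$, so it commutes with $\sss(I)$.

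A \emph{pattern} $f$ assigns a vector $f_T\in M^\circ(T)$ of weight $\la(T)$ to each column set $T$ with $|T|\ls b$, compatibly with height-preserving bijections. Put
\[f(J)=\sum_{T\subseteq J,\ |T|\ls b}f_T\up J.\]
If $z_J\mapsto f(J)$ extends to a homomorphism $S(J)\to M(J)$, we call this homomorphism $f^J$. We say that $f$ is \emph{valid on $J$} if $f^J$ exists and is an endomorphism of $S(J)$. For example, the pattern whose only non-zero value is $f_\varnothing=1$ gives the identity for every $J$.

\begin{lemma}\label{ispattern}
Suppose $\la=\la(J)$, and $\phi\in\End(C^\la)$ is homogeneous of degree at least $-l(l+1)$. Then the dual endomorphism $\phi^*$ of $S(J)$ equals $f^J$ for some pattern $f$.
\end{lemma}

\begin{proof}
Permutation modules are self-dual, and the dual of $\Theta_A$ is the basis homomorphism labelled by the transpose of $A$. Dualising $\theta_\phi=\iota\circ\phi\circ\pi$, we obtain $\phi^*(z_J)=\sum_Ac_A\bigotimes_jw_{A,j}$. Here $w_{A,j}$ is the sum of the basis tensors in $U^{\otimes h(j)}$ containing $A_{ij}$ factors $u_i$ for each $i$. This vector lies in $U^\circ_{h(j)}$ if column $j$ of $A$ is disturbed, and equals $\omega_{h(j)}$ otherwise. So $\phi^*(z_J)\in W_b(J)$ by Proposition \ref{local}.

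Height-preserving permutations of $J$ give elements of $\sss(J)$ which fix $z_J$, and therefore fix $\phi^*(z_J)$. So the components $\phi^*(z_J)_T$ define a pattern, where we put $f_T=0$ if $T$ does not embed in $J$.
\end{proof}

\subsection{Periodicity of patterns}

Fix $H\subseteq\{1,\dots,l\}$, and a column set $J_0$ having no heights in $H$. An \emph{extension} is a column set $J\supseteq J_0$ such that all elements of $J\setminus J_0$ have heights in $H$.

\begin{propn}\label{patterns}
There is an integer $N$ with the following property. Suppose $J$ and $J'$ are extensions with $g_h(J),g_h(J')\gs N$ and $g_h(J)\equiv g_h(J')\pmod P$ for all $h\in H$. Then the same patterns are valid on $J$ as on $J'$. If $f_1,f_2,f_3$ are valid patterns, then
\[f_1^J\circ f_2^J=f_3^J\quad\Longleftrightarrow\quad f_1^{J'}\circ f_2^{J'}=f_3^{J'}.\]
In particular, $f^J=0$ if and only if $f^{J'}=0$.
\end{propn}

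\begin{proof}
The extensions, with the height-preserving injections fixing $J_0$, form a copy of $\mathrm{FI}^{|H|}$. The maps $x\mapsto x\up J$ make $W_b$ a finitely generated module, and $V(J)=W_b(J)\cap S(J)$ defines a submodule. By Theorem \ref{fi}, $V$ is generated by the spaces $V(I)$ with $|I|\ls b_1$, for some $b_1$. Choose $N\gs b+b_1+2$ large enough for Corollary \ref{retract} to apply to $V\subseteq W_b$. Let $T_0$ be an extension with $g_h(T_0)=N$ for all $h\in H$. From now on we consider only extensions $J\supseteq T_0$. Call a statement or quantity \emph{periodic} if it depends only on the residues of the $g_h(J)$ modulo $P$.

\medskip\noindent\textbf{Step 1.} \emph{The existence of $f^J:S(J)\to M(J)$ does not depend on $J$.}

By (S1), $f^J$ exists if and only if $f(J)a=0$ whenever $Q\subseteq J$, $|Q|\ls2$ and $a\in\bbf\sss(Q)$ kills $z_Q$. Separating the components outside $Q$, this says that
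\[\Big(\sum_{R\subseteq Q}f_{T\cup R}\up(T\cup Q)\Big)a=0\qquad\text{for all }T\subseteq J\setminus Q\text{ with }|T|\ls b,\]
where $f$ is read as zero on sets of size greater than $b$. Since $N\gs b+2$, the pairs $(Q,T)$ which arise are the same for every $J$, up to isomorphism.

\medskip\noindent\textbf{Step 2.} \emph{The statement $f(J)\in S(J)$ is periodic.}

Let $E$ be one of the operators in (S2). The component $(Ef(J))_T$ is zero if $|T|>b$. Otherwise it is the sum of the vectors $(Ef_{T'})_T$, over all $T'$ with $T\subseteq T'\subseteq J$ and $|T'|\ls b$. Such a vector depends only on $T$ and the integers $a_h=g_h(T'\setminus T)$. For given $(a_h)$, the number of sets $T'$ is $\prod_h\binom{g_h(J)-g_h(T)}{a_h}$, which is periodic modulo $2$. Steps 1 and 2 together show that validity is periodic.

\medskip\noindent\textbf{Step 3.} \emph{If $f_1$ and $f_2$ are valid on $J$, then $\pr_{T_0}f_1^J(f_2(J))$ is periodic.}

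The difficulty is that $f_1^J$ is defined only on $S(J)$, while the individual terms of $f_2(J)$ need not lie in $S(J)$. So we order the elements of each height in $J\setminus T_0$. Corollary \ref{retract} provides projections $r_I:W_b(I)\to V(I)$, for all ordered extensions $I\supseteq T_0$, which commute with the order-preserving injections fixing $T_0$. By Step 1 the map $f_1^I$ exists for every such $I$, so we can define
\[\Lambda_I=\pr_{T_0}\circ f_1^I\circ r_I:W_b(I)\longrightarrow M(T_0).\]
Suppose $T_0\subseteq I\subseteq J$. The map $\pr_I$ commutes with $\sss(I)$ and sends $f_1(J)$ to $f_1(I)$. Hence $\pr_If_1^J(x\up J)=f_1^I(x)$ for $x\in S(I)$. It follows that $\Lambda_J(x\up J)=\Lambda_I(x)$ for all $x\in W_b(I)$.

Now group the terms of $f_2(J)$ according to their parts outside $T_0$:
\[f_2(J)=\sum_{T\subseteq J\setminus T_0,\ |T|\ls b}w(T)\up J,\qquad w(T)=\sum_{R\subseteq T_0}(f_2)_{T\cup R}\up(T\cup T_0)\in W_b(T\cup T_0).\]
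The vector $\Lambda_{T\cup T_0}(w(T))$ depends only on the sequence $a=(g_h(T))_{h\in H}$, and not on $J$; call it $\eta_a$. Since $f_2(J)\in V(J)$, we obtain
\[\pr_{T_0}f_1^J(f_2(J))=\Lambda_J(f_2(J))=\sum_a\ \prod_{h\in H}\binom{g_h(J)-N}{a_h}\,\eta_a.\]
Every $a_h$ is at most $b$, so this expression is periodic.

\medskip\noindent\textbf{Step 4.} \emph{The statement $f_1^J\circ f_2^J=f_3^J$ is periodic.}

The statement says that the vector $x=f_1^J(f_2(J))-f_3(J)$ is zero. By the choice of $b_1$, $f_2(J)$ is a sum of vectors $z_Ja$ with $a\in\bbf\sss(I)$ and $|I|\ls b_1$. We have $f_1^J(z_Ja)=f_1(J)a\in W_{b+b_1}(J)$, so $x\in W_{b+b_1}(J)$. Moreover, $x$ is the image of $z_J$ under an endomorphism, so it is fixed by the height-preserving permutations of $J$. Any subset of size at most $b+b_1$ can be moved into $T_0$ by such a permutation. So $x=0$ if and only if $\pr_{T_0}x=0$. Since $\pr_{T_0}f_3(J)=f_3(T_0)$, Step 3 completes the proof.
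\end{proof}

\section{Proofs of the main theorems}\label{pfsec}

\begin{proof}[Proof of Theorem \ref{periodic}]
Fix $H$ and $J_0$, and let $N$, $J$ and $J'$ be as in Proposition \ref{patterns}. We first show that $S(J)$ and $S(J')$ have the same decomposition type.

Let $\{m_1,\dots,m_a\}$ be the decomposition type of $S(J)$, and write $C^{\la(J)}$ as a direct sum of indecomposable graded modules. By the facts recalled after Theorem \ref{bkw}, we obtain non-zero homogeneous endomorphisms $e^i_{uv}$, for $1\ls i\ls a$ and $1\ls u,v\ls m_i$, satisfying
\[e^i_{uv}e^{i'}_{u'v'}=\delta_{ii'}\delta_{vu'}e^i_{uv'},\qquad\sum_{i,u}e^i_{uu}=1.\]
By Corollary \ref{xbound}, each of them has degree at most $l(l+1)$. Since $\deg e^i_{uv}=-\deg e^i_{vu}$, each also has degree at least $-l(l+1)$. So by Lemma \ref{ispattern} their duals are given by patterns.

By Proposition \ref{patterns}, the same patterns give non-zero endomorphisms of $S(J')$ satisfying the same relations as these duals. Hence
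\[S(J')\cong N_1^{\oplus m_1}\oplus\dots\oplus N_a^{\oplus m_a}\]
for some non-zero modules $N_i$. In particular, $S(J')$ has at least as many summands as $S(J)$. By symmetry the numbers are equal, so each $N_i$ is indecomposable. Then $S(J')$ has at most as many isomorphism classes of indecomposable summands as $S(J)$. By symmetry again these numbers are equal, so the $N_i$ are pairwise non-isomorphic, and the decomposition types agree.

It remains to choose one threshold for all $H$ and $J_0$. Let $\overline{\mathbb N}$ be the one-point compactification of the set of non-negative integers. To each pair $(H,J_0)$, with its integer $N$, attach the open set
\[\big\{g\in\overline{\mathbb N}^{\,l}\ \big|\ g_h=g_h(J_0)\text{ for }h\notin H,\ \ g_h\gs N\text{ for }h\in H\big\}.\]
These sets cover the compact space $\overline{\mathbb N}^{\,l}$, so finitely many of them do. Let $K$ exceed all the integers $N$ and $g_h(J_0)$ attached to this finite cover.

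Suppose $\la$ and $\mu$ are as in the theorem, and choose a member $(H,J_0)$ of the finite cover containing the sequence of gaps of $\la$. If $g_h(\la)\neq g_h(\mu)$, then $g_h(\la)\gs K$, and so $h\in H$. Hence $\la=\la(J)$ and $\mu=\la(J')$ with $J$ and $J'$ as in Proposition \ref{patterns}, and the first part of the proof applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{bounded}]
The projections onto the summands in a graded decomposition of $C^\la$ are linearly independent and have degree $0$. So the upper bound follows from Proposition \ref{count}.

For the lower bound, put $\beta=(s^2,s(s-1),\dots,s)$ and $\gamma=(s-1,s-2,\dots,1)$. Start from the staircase $(2s,2s-1,\dots,1)$. Add $2\beta_i$ nodes to row $i$ for each $i$, and $2\gamma_j$ nodes to column $j$ for each $j$. The resulting partition $\la$ is $2$-quotient separated, and has $4s-2$ rows. In characteristic $0$ the module $S^\la$ is semisimple \cite{BBS}, and its composition multiplicities are the Littlewood--Richardson coefficients $c^\alpha_{\beta\gamma}$ \cite{JM,BBS}.

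So the number of summands is at least the number of irreducible constituents of the tensor product $V_\beta\otimes V_\gamma$ of irreducible $\mathrm{GL}_s(\mathbb C)$-modules. Adding any weight of $V_\gamma$ to $\beta$ gives a dominant weight. So this number is $\dim V_\gamma$, which equals $2^{s(s-1)/2}$ by Weyl's dimension formula.
\end{proof}

\begin{proof}[Proof of Theorem \ref{gap}]
Suppose $\phi\in\End(C^\la)$ is homogeneous of degree $d\gs0$. By Proposition \ref{local}, every matrix occurring in $\phi$ has at most $4(l-1)l(l+1)<4l^3$ disturbed columns. Since $g_r(\la)\gs4l^3$, Proposition \ref{many} shows that $\phi$ is a scalar. So $\End(C^\la)$ is spanned by the identity and the homogeneous elements of negative degree. The latter span a nilpotent ideal, so $\End(C^\la)$ is local. Hence $C^\la$ is indecomposable, and so is $S^\la$.
\end{proof}

\end{document}
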